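# ON LERCH'S TRANSCENDENT AND NON-GAUSSIAN RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the all-time maximum of a random walk with drift $-\beta<0$. For Gaussian steps, Janssen and van Leeuwaarden expressed the mean and variance of $M$, and later its higher cumulants, as a singular term plus a convergent Taylor series in $\beta$. We prove expansions of this kind for every finite cumulant when the step has an exponentially decaying characteristic function and either has one light tail or is infinitely divisible. For stable steps of any index $1<\alpha\le2$ and any skewness, we evaluate the coefficients in terms of the Riemann zeta function and find the exact radius of convergence. One formula then contains the series of Chang and Peres, of Janssen and van Leeuwaarden, and of Hurvich and Reed, and it also gives the whole distribution function of $M$.

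*Key words and phrases.* All-time maximum, Lévy process, stable law, Lerch's transcendent, Riemann zeta function, Spitzer's identity.

## 1. Introduction

Take independent copies $\xi_1,\xi_2,\ldots$ of a random variable $\xi$ with mean zero, fix $\beta>0$, and put $S_n=\xi_1+\cdots+\xi_n-\beta n$. This paper is about the maximum

$$M=\max\{S_n:n\ge0\}\tag{1.1}$$

and its cumulants $\kappa_k(M)$. The law of $M$ is that of the stationary waiting time in a single-server queue, where small $\beta$ means heavy traffic. By the Kiefer–Wolfowitz theorem ([1], Section X.2), $\mathbb EM^k<\infty$ if and only if $\mathbb E(\xi^+)^{k+1}<\infty$.

For normal $\xi$, Chang and Peres [6] obtained a series for $\mathbb P(M=0)$ whose coefficients involve the Riemann zeta function. Janssen and van Leeuwaarden [12] found corresponding series for $\mathbb EM$ and $\operatorname{Var}M$, completing an approximation of Kingman [14], and in [13] they treated all cumulants. Hurvich and Reed [11] passed to stable steps with $1<\alpha<2$. They expanded $\mathbb P(M=0)$, and also $\mathbb EM$ when the step is totally skewed to the left. Mendonça [15] recently recovered the expansions of $\mathbb P(M=0)$ by a Mellin transform in the drift, and applied that method to the mean.

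For general steps, Blanchet and Glynn [4] proved convergent expansions under two-sided exponential moments. They produce the drift by exponential tilting, which agrees with a shift only in the Gaussian case. For a shift some smoothness is needed (see Remark 7). With $\varphi(z)=\mathbb Ee^{z\xi}$, we assume throughout that, for some $b,C>0$,

$$|\varphi(i\theta)|\le Ce^{-b|\theta|},\qquad\theta\in\mathbb R.\tag{1.2}$$

This holds whenever $\xi$ has an independent Gaussian or stable component, and so it allows very heavy tails.

We go beyond these works in three directions. First, we expand all finite cumulants for an arbitrary step with one light tail. For example, if the left tail is light and the variance is finite, then $\mathbb EM-\operatorname{Var}\xi/(2\beta)$ is a convergent power series, even when $\xi$ has no third moment.

Second, for infinitely divisible steps we allow both tails to be heavy. All the singular behavior at $\beta=0$ is then carried by the supremum $\overline M$ of the Lévy process in which the walk is embedded.

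Third, for stable steps we make the whole law of $M$ explicit. In the notation of Section 2, two consequences are

$$\mathbb E(\overline M-M)=-\frac{\sin\pi\rho}{\pi}\,\Gamma\Big(1-\frac1\alpha\Big)\zeta\Big(1-\frac1\alpha\Big)-\frac\rho2\,\beta+\mathcal O(\beta^2),\tag{1.3}$$

which holds also when $\mathbb EM=\infty$, and, for steps totally skewed to the left,

$$\operatorname{Var}M=\beta^{-2/(\alpha-1)}+\frac{\zeta(1-2/\alpha)}{\Gamma(2/\alpha)}-\frac{2\zeta(-1/\alpha)}{\Gamma(1/\alpha)}\,\beta-\frac{\beta^2}{12\alpha}+\mathcal O(\beta^3).\tag{1.4}$$

Our starting point is the classical type of contour integral due to Pollaczek (see [5]) and Baxter and Donsker [2]. The device of dividing out the singular factor inside the logarithm appears in [4] and [7]. Here we divide by the full Lévy exponent, drift included, and then bound all Taylor coefficients at once.

### 1.1. Structure of the paper

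Section 2 states three theorems and a corollary. Their proofs occupy Sections 3–6, and Section 7 describes what is left open.

## 2. Main results

We write $\int_{(c)}$ for an integral upward along $\operatorname{Re}z=c$. Let $\Phi$ be Lerch's transcendent and $\mathrm{Li}_s(x)=x\Phi(x,s,1)=\sum_{n\ge1}n^{-s}x^n$, which is a rational function of $x$ for $s=0,-1,\ldots$. Put $F_\beta(z)=1-e^{-\beta z}\varphi(z)$ and

$$Q_0(\beta;c)=\frac1{2\pi i}\int_{(c)}\frac{F_\beta'(z)}{F_\beta(z)}\ln z\,dz,\qquad Q_k(\beta;c)=-\frac{(k-1)!}{2\pi i}\int_{(c)}\frac{F_\beta'(z)}{F_\beta(z)}\frac{dz}{z^k},\quad k\ge1.$$

**Theorem 1.** *Assume (1.2).*

(i) *Let $\varphi(a)<\infty$ for some $a>0$. For each sufficiently small $c>0$ there is $\beta_0>0$ such that all $Q_k(\cdot\,;c)$ are analytic in the disc $|\beta|<\beta_0$. For $0<\beta<\beta_0$ and $k\ge1$, with $\gamma$ the positive zero of $F_\beta$,*

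$$\mathbb P(M=0)=\gamma e^{-Q_0(\beta;c)},\qquad\kappa_k(M)=\frac{(k-1)!}{\gamma^k}+Q_k(\beta;c).\tag{2.1}$$

(ii) *Let $\varphi(-a)<\infty$ for some $a>0$. Then the same analyticity holds for $Q_k(\cdot\,;-c)$, $k\ge1$. If $\mathbb E(\xi^+)^{k+1}<\infty$ and $0<\beta<\beta_0$, then*

$$\kappa_k(M)=\frac{d^k}{dy^k}\ln\frac{\beta y}{F_\beta(y)}\bigg|_{y=0-}+Q_k(\beta;-c).\tag{2.2}$$

*In both cases, for $k,r\ge1$, the coefficient of $\beta^r$ in $Q_k(\beta;\pm c)$ is*

$$\frac{(-1)^rk!}{r!}\,\frac1{2\pi i}\int_{(\pm c)}\mathrm{Li}_{1-r}(\varphi(z))\,z^{r-k-1}\,dz.\tag{2.3}$$

The first term in (2.2) is a Laurent polynomial in $\beta$, determined by the first $k+1$ moments of $\xi$. For $k=1$ it equals $(\operatorname{Var}\xi+\beta^2)/(2\beta)$.

Next let $\xi=Y_1$ for a Lévy process $Y$, with $\mathbb Ee^{zY_t}=e^{-t\psi(z)}$ for $z\in i\mathbb R$. We embed the walk in $S_t=Y_t-\beta t$ and set $\overline M=\sup_{t\ge0}S_t$. Define

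$$L(u)=\mathrm{Li}_1(e^{-u})+\ln u=\ln\frac{u}{1-e^{-u}},\qquad\operatorname{Re}u>0.\tag{2.4}$$

This is the regular part of Bateman's expansion of Lerch's transcendent at $s=1$ ([8], Section 1.11). It extends analytically to $|u|<2\pi$, with $L(0)=0$. Let

$$R=\inf\Big\{\frac{|\psi(z)-2\pi in|}{|z|}:\ z\in i\mathbb R\setminus\{0\},\ n\in\mathbb Z\setminus\{0\}\Big\}.$$

**Theorem 2.** *Let $\xi$ be infinitely divisible and satisfy (1.2). Then $R>0$, and the following hold for $0<\beta<R$.*

(i) *For every $s>0$,*

$$\ln\frac{\mathbb Ee^{-sM}}{\mathbb Ee^{-s\overline M}}=-\sum_{r=0}^\infty\frac{\beta^r}{r!}\,\frac1{2\pi i}\int_{(0)}L^{(r)}(\psi(z))\,\frac{sz^{r-1}}{s+z}\,dz.\tag{2.5}$$

(ii) *If $k\ge1$ and $\mathbb E(\xi^+)^{k+1}<\infty$, then*

$$\kappa_k(M)-\kappa_k(\overline M)=\sum_{r=0}^\infty c_{k,r}\beta^r,\qquad c_{k,r}=\frac{k!}{r!}\lim_{s\downarrow0}\frac1{2\pi i}\int_{(0)}\frac{L^{(r)}(\psi(z))\,z^r}{(s+z)^{k+1}}\,dz.\tag{2.6}$$

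(iii) *If $\mathbb E(\xi^+)^{1+\varepsilon}<\infty$ for some $\varepsilon>0$, then the limits $c_{1,r}$ exist and $\mathbb E(M-\overline M)=\sum_rc_{1,r}\beta^r$.*

*The three functions of $\beta$ expanded here are real-analytic on all of $(0,\infty)$.*

The moment condition in Theorems 1(ii) and 2(ii) is exactly the condition for $\kappa_k(M)$ to exist.

Finally, let $\xi$ be stable. Up to scale, the stable laws with mean zero are given by

$$\psi(\pm i\theta)=\theta^\alpha e^{\mp i\eta},\qquad\theta>0,\qquad\eta=\pi\alpha(\rho-\tfrac12),\tag{2.7}$$

where $1<\alpha\le2$ and $\rho=\mathbb P(\xi>0)\in[1-1/\alpha,1/\alpha]$. Note that $|\eta|<\pi/2$. The step is totally skewed to the left, or Gaussian, when $\rho=1/\alpha$. Put

$$\nu=1-\frac1\alpha,\qquad\beta_\alpha=\alpha\Big(\frac{2\pi}{\alpha-1}\Big)^{\nu},\qquad m(p)=\frac{\sin\pi\rho p}{\pi p}\,\Gamma\Big(1-\frac p\alpha\Big).$$

Let $\Omega=\mathbb C$ if $\rho=1/\alpha$, and $\Omega=\{\operatorname{Re}w<\alpha-1\}$ otherwise. For $w\in\Omega$ with $\operatorname{Re}w>-1$, define

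$$K(w)=\frac1{\Gamma(w+1)}\sum_{n=1}^\infty\frac1n\,\mathbb E(S_n^w;\,S_n>0).$$

**Theorem 3.** *For stable steps, $K$ extends analytically to $\Omega$. For $w\in\Omega$ and $0<\beta\le\beta_\alpha$, with $h=w/(\alpha-1)$,*

$$K(w)=\frac{\sin\pi\alpha\rho h}{w\sin\pi h}\,\beta^{-h}+\sum_{r=0}^\infty\zeta\Big(1-\frac w\alpha-r\nu\Big)\,m(w-r)\,\frac{(-\beta)^r}{r!}.\tag{2.8}$$

*At $w=-l(\alpha-1)$, $l=0,1,\ldots$, the first term and the term $r=l$ are replaced by the limit of their sum, given in (5.7). For every $w$ the series has radius of convergence exactly $\beta_\alpha$.*

**Corollary 4.** *For stable steps and $0<\beta\le\beta_\alpha$, the following hold.*

(i) *For every $\rho$ and all $x\ge0$,*

$$\mathbb P(M\le x)=\beta^{\rho/\nu}\exp\Big\{-\sum_{r=1}^\infty\zeta(1-r\nu)\,m(-r)\frac{(-\beta)^r}{r!}\Big\}\sum_{n=0}^\infty e_n\frac{x^n}{n!},\tag{2.9}$$

*where $e_0=1$ and $ne_n=\sum_{j=1}^n(-1)^{j-1}jK(-j)e_{n-j}$, with $K(-j)$ given by (2.8).*

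(ii) *For every $\rho$,*

$$\mathbb E(\overline M-M)=-\sum_{r=0}^\infty\zeta(\nu-r\nu)\,m(1-r)\frac{(-\beta)^r}{r!}.\tag{2.10}$$

(iii) *For $\rho=1/\alpha$ and every $k\ge1$,*

$$\kappa_k(M)=\frac{(k-1)!}{\beta^{k/(\alpha-1)}}+\frac{k!}\alpha\sum_{r=0}^\infty\frac{\zeta(1-k/\alpha-r\nu)}{\Gamma(1+(k-r)/\alpha)}\,\frac{(-\beta)^r}{r!}.\tag{2.11}$$

For $\alpha=2$ the step has variance 2. After rescaling $\beta$ and $M$ by $\sqrt2$, the radius becomes $2\sqrt\pi$, and (2.11) gives Theorems 2 and 3 of [12] for $k=1,2$ and the series of [13] for general $k$. The case $x=0$ of (2.9) is due to [6, 11], and the case $k=1$, $\alpha<2$ of (2.11) to [11]. The closest precedent we know for (2.9) with $x>0$ is the power series of Godrèche and Luck [10] for the ladder height density of a symmetric stable walk without drift.

## 3. Proof of Theorem 1

Suppose that $\varphi(a)<\infty$, and for the moment allow $\beta$ to be any real number. Let $\tau_\pm$ be the first ascending and descending ladder epochs, and put

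$$U_\beta(z)=1-\mathbb E(e^{zS_{\tau_+}};\tau_+<\infty),\qquad V_\beta(z)=1-\mathbb E(e^{zS_{\tau_-}};\tau_-<\infty).$$

We use the following classical facts ([9], Chapters XII and XVIII). The Wiener–Hopf factorization $F_\beta=U_\beta V_\beta$ holds on $i\mathbb R$. For $\beta>0$,

$$\mathbb P(M=0)=U_\beta(0),\qquad\mathbb Ee^{yM}=U_\beta(0)/U_\beta(y),\quad y\le0.\tag{3.1}$$

Also, $\mathbb P(S_{\tau_+}>x,\tau_+<\infty)=\int\mathbb P(S_1>x+y)\,N(dy)$, where $N$ is the renewal measure of $|S_{\tau_-}|$.

Since $N$ has bounded mass on unit intervals, the last probability is $\mathcal O(e^{-ax})$. Hence $U_\beta$ is analytic in $\operatorname{Re}z<a$, and the factorization extends to $0\le\operatorname{Re}z<a$. By (1.2) the ladder heights have densities. The Riemann–Lebesgue lemma therefore gives $U_\beta\to1$ and $U_\beta'\to0$ as $|z|\to\infty$ in $\operatorname{Re}z\le a/2$. The same holds for $V_\beta$ in each half-plane $\operatorname{Re}z\ge c>0$, where moreover $|1-V_\beta|<1$.

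In particular, $U_0$ has finitely many zeros in $\operatorname{Re}z\le a/2$. Its only zero in $\operatorname{Re}z\le0$ is a simple one at the origin. Take $c\in(0,a/4)$ so small that it has no other zero in $\operatorname{Re}z\le c$.

Apply the Phragmén–Lindelöf principle to $\varphi(z)\exp\{\pm ib(z-z^2/(2a))\}$ in the strip $0\le\operatorname{Re}z\le a$. These functions grow at most exponentially and are bounded on both edges, so

$$|\varphi(x+i\theta)|\le C'e^{-b(1-x/a)|\theta|},\qquad0\le x\le a.$$

By Cauchy's estimate, both $\varphi$ and $\varphi'$ are $\mathcal O(e^{-b|z|/2})$ on $\operatorname{Re}z=c$. On that line $\inf|F_0|>0$, and $F_\beta\to F_0$ uniformly as $\beta\to0$ through complex values. So there is $\beta_0>0$ such that $F_\beta'/F_\beta$ is analytic in $|\beta|<\beta_0$ and uniformly $\mathcal O(e^{-b|z|/4})$ on the line. This proves that the $Q_k$ are analytic. Formula (2.3) follows by partial integration from

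$$\partial_\beta^r\,\frac{F_\beta'(z)}{F_\beta(z)}=-\partial_z\big[(-z)^r\,\mathrm{Li}_{1-r}(e^{-\beta z}\varphi(z))\big],\qquad r\ge1.$$

Now let $-\beta_0<\beta<\beta_0$. The factor $V_\beta$ has winding number zero along the line. Thus $(2\pi i)^{-1}\int_{(c)}F_\beta'/F_\beta$ counts the zeros of $U_\beta$ in $\operatorname{Re}z<c$, and by continuity in $\beta$ it equals 1. Call the zero $\gamma$. If $\beta\le0$, then $\tau_+<\infty$ almost surely and $\gamma=0$. If $\beta>0$, then $F_\beta'(0+)>0>F_\beta(c)$, so $\gamma$ is the positive zero of the concave function $F_\beta$.

Write $F_\beta'/F_\beta=U_\beta'/U_\beta+V_\beta'/V_\beta$, and close the contour to the left for the first term and to the right for the second. This yields, for $\operatorname{Re}y<c$,

$$\frac1{2\pi i}\int_{(c)}\frac{F_\beta'(z)}{F_\beta(z)}\,\frac{dz}{z-y}=\frac{U_\beta'(y)}{U_\beta(y)}+\frac1{\gamma-y}.\tag{3.2}$$

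For $\beta>0$, differentiating $k-1$ times at $y=0$ and using (3.1) gives the second formula in (2.1). Integrating (3.2) over $-T\le y\le0$ instead, and using that the winding number is 1, gives

$$\ln\frac{U_\beta(0)}{U_\beta(-T)}=\ln\gamma-Q_0(\beta;c)+\frac1{2\pi i}\int_{(c)}\frac{F_\beta'(z)}{F_\beta(z)}\ln\frac{z+T}{\gamma+T}\,dz.$$

The last logarithm is at most $|z-\gamma|/T$ in modulus. Letting $T\to\infty$ completes the proof of (i).

For (ii), apply the above to the walk $-S_n$, which has positive drift and hence $\gamma=0$. After the substitutions $z\to-z$ and $y\to-y$, equation (3.2) reads

$$\frac d{dy}\ln\frac{V_\beta(y)}y=-\frac1{2\pi i}\int_{(-c)}\frac{F_\beta'(z)}{F_\beta(z)}\,\frac{dz}{z-y},\qquad|y|<c.$$

By (3.1) and the factorization,

$$\mathbb Ee^{yM}=\frac{U_\beta(0)}\beta\cdot\frac{\beta y}{F_\beta(y)}\cdot\frac{V_\beta(y)}y,\qquad-c<y<0.$$

Under the moment condition, $F_\beta(y)/(\beta y)$ is $k$ times continuously differentiable on $(-c,0]$, with value 1 at 0. Taking $k$ derivatives of the logarithm gives (2.2). ∎

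## 4. Proof of Theorem 2

Spitzer's identity and its continuous-time version ([16], Theorem 48.1) state that

$$\ln\mathbb Ee^{-sM}=-\sum_{n=1}^\infty\frac1n\mathbb E(1-e^{-sS_n^+}),\qquad\ln\mathbb Ee^{-s\overline M}=-\int_0^\infty\mathbb E(1-e^{-sS_t^+})\frac{dt}t.\tag{4.1}$$

On $i\mathbb R$ we have, for every $\delta>0$ and some $c_\delta>0$,

$$|\psi(z)|\le C(|z|+|z|^2),\qquad\operatorname{Re}\psi(z)\ge c_\delta|z|\quad\text{for }|z|\ge\delta.\tag{4.2}$$

The first bound holds because the mean is finite. The second follows from (1.2) and the fact that $|\varphi(z)|<1$ for $z\ne0$. Together they give $R>0$.

Call a function $g$ on $i\mathbb R$ *admissible* if $\int\ln(1+|z|)\,|g(z)|\,|dz|<\infty$.

**Lemma 5.** *Let $g$ be admissible and $f(x)=(2\pi i)^{-1}\int_{(0)}(e^{zx}-1)g(z)\,dz$. If the sum and the integral on the left converge absolutely, then*

$$\sum_{n=1}^\infty\frac{\mathbb Ef(S_n)}n-\int_0^\infty\mathbb Ef(S_t)\frac{dt}t=\frac1{2\pi i}\int_{(0)}L(\psi(z)+\beta z)\,g(z)\,dz.\tag{4.3}$$

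*Proof.* Put $u=\psi(z)+\beta z$. Since $\mathbb E|S_t|<\infty$, we have $\mathbb Ef(S_t)=(2\pi i)^{-1}\int_{(0)}(e^{-tu}-1)g(z)\,dz$. For $0<\lambda\le1$, the logarithmic series and Frullani's integral give

$$\sum_{n=1}^\infty\frac{e^{-\lambda n}}n(e^{-nu}-1)-\int_0^\infty e^{-\lambda t}(e^{-tu}-1)\frac{dt}t=L(\lambda+u)-L(\lambda).$$

Because $|e^{-tu}-1|\le\min(2,t|u|)$, the sum and integral of the absolute values are at most $C_\lambda\ln(1+|z|)$. We may therefore multiply by $g$, integrate over $z$ and use Fubini's theorem. Finally, $|L(\lambda+u)-L(\lambda)|\le C\ln(1+|z|)$ uniformly in $\lambda$. This follows from the analyticity of $L$ in $|u|<2\pi$ when $z$ is small, and from (2.4) and (4.2) otherwise. Now let $\lambda\downarrow0$ and use dominated convergence on both sides. ∎

**Lemma 6.** *There is a constant $C$ such that, for all $r\ge0$ and $z\in i\mathbb R\setminus\{0\}$,*

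$$\frac{|L^{(r)}(\psi(z))\,z^r|}{r!}\le CR^{-r}\ln(1+|z|).\tag{4.4}$$

*Proof.* The case $r=0$ follows from (2.4) and (4.2) as above. Let $r\ge1$, put $u_0=\psi(z)$, and let $d$ be the distance from $u_0$ to $2\pi i(\mathbb Z\setminus\{0\})$. Then

$$R|z|\le d\le\operatorname{Re}u_0+2\pi.$$

The entire function $e^{-L(u)}=\int_0^1e^{-tu}\,dt$ has no zero in the disc $|u-u_0|<d$, so $L$ continues analytically to this disc. There $\operatorname{Re}u>-2\pi$, whence $\operatorname{Re}(-L)\le2\pi$. Carathéodory's inequality for the Taylor coefficients of a function whose real part is bounded above gives

$$\frac{|L^{(r)}(u_0)\,z^r|}{r!}\le2\big(2\pi+|L(u_0)|\big)\Big(\frac{|z|}d\Big)^r.$$

This proves (4.4) for $z$ away from 0. For small $z$ we have $d\ge\pi$, so that $(|z|/d)^r\le R^{1-r}|z|/\pi$. ∎

By Lemma 6, the series

$$\mathcal L(z,\beta)=\sum_{r=0}^\infty L^{(r)}(\psi(z))\frac{(\beta z)^r}{r!}$$

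is analytic in $|\beta|<R$ and is $\mathcal O(\ln(1+|z|))$, locally uniformly in $\beta$. It may be integrated term by term against any admissible $g$. For real $\beta$ it equals $L(\psi(z)+\beta z)$, because the segment from $\psi(z)$ to $\psi(z)+\beta z$ lies in the right half-plane.

For $g(z)=s/(z(s+z))$, the residue theorem gives $f(x)=1-e^{-sx^+}$. So (i) follows from (4.1) and Lemma 5.

Let $D(s)$ denote the left-hand side of (2.5). Differentiating under the integral sign, we find

$$(-1)^kD^{(k)}(s)=\frac{k!}{2\pi i}\int_{(0)}\frac{\mathcal L(z,\beta)}{(s+z)^{k+1}}\,dz.\tag{4.5}$$

We claim that the right-hand side converges as $s\downarrow0$, locally uniformly in the complex disc $|\beta|<R$, provided that $\mathbb E(\xi^+)^{k+\varepsilon}<\infty$ for some $\varepsilon\in(0,1]$.

Let $\Pi$ be the Lévy measure of $Y$, and write $\psi=\psi_1+\psi_2$ with $\psi_1(z)=\int_{x>1}(1-e^{zx})\Pi(dx)$. The moment condition gives $\int_{x>1}x^{k+\varepsilon}\Pi(dx)<\infty$ ([16], Theorem 25.3). Thus $\psi_1$ differs from its Taylor polynomial $P$ of degree $k$ by $\mathcal O(|z|^{k+\varepsilon})$ on $i\mathbb R$. The exponent $\psi_2$ has no jumps above 1. Hence $\tilde\psi=P+\psi_2$ is continuous in $\operatorname{Re}z\ge0$ and analytic in $\operatorname{Re}z>0$, with $\tilde\psi(0)=0$.

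Choose $\delta\le1/R$ such that $|\psi|,|\tilde\psi|\le1$ on their domains for $|z|\le\delta$. Let $C_\delta$ be the right semicircle from $-i\delta$ to $i\delta$. For $g(z)=(s+z)^{-k-1}$, Cauchy's theorem gives

$$\begin{aligned}\int_{(0)}\mathcal L\,g\,dz={}&\int_{z\in i\mathbb R,\,|z|>\delta}\mathcal L\,g\,dz+\int_{C_\delta}L(\tilde\psi+\beta z)\,g\,dz\\&+\int_{-i\delta}^{i\delta}\big[L(\psi+\beta z)-L(\tilde\psi+\beta z)\big]\,g\,dz.\end{aligned}\tag{4.6}$$

On all three paths $|s+z|\ge|z|$, and the bracket is $\mathcal O(|z|^{k+\varepsilon})$ uniformly in $\beta$. Dominated convergence proves the claim. By Weierstrass's theorem the limit of (4.5) is analytic in $|\beta|<R$, and its Taylor coefficients are the limits $c_{k,r}$.

By (4.1), $(-1)^k\partial_s^k\ln\mathbb Ee^{-sM}$ increases as $s\downarrow0$. Its limit is finite exactly when $\mathbb EM^k<\infty$, and then equals $\kappa_k(M)$. The same holds for $\overline M$. In (ii) the limit for $M$ is finite and the difference converges, so both limits are finite and (2.6) follows.

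In (iii), monotone convergence and $D(0+)=0$ give

$$\mathbb E(\overline M-M)=\lim_{s\downarrow0}\mathbb E\int_M^{\overline M}e^{-sx}\,dx=\lim_{s\downarrow0}\frac{e^{D(s)}-1}s\,\mathbb Ee^{-s\overline M}=D'(0+).$$

The claim with $k=1$ now proves (iii).

Lastly, (4.2) also holds for $\psi(z)+\beta_1z$, for any $\beta_1>0$. Applying Lemma 6 and (4.6) to this exponent gives convergent expansions about $\beta=\beta_1$. This proves real-analyticity on $(0,\infty)$, both for the three functions in the theorem and for (4.3) with any admissible $g$. ∎

**Remark 7.** Condition (1.2) cannot be dropped. If $1-\xi$ is Poisson with mean 1, then $\mathbb EM=\sum_n\mathbb E(Y_n/n-\beta)^+$ is a sum of convex functions and has a corner at every rational $\beta\in(0,1)$. Both Theorem 1 and Theorem 2 then fail.

Nor can $|\theta|$ in (1.2) be replaced by $|\theta|^p$, $0<p<1$, in Theorem 2. Take $Y_t=pt-T_t$, where $T$ is the subordinator with Laplace exponent $(1+z)^p-1$. For $\beta\ge p$ we have $M=\overline M=0$. For $\beta<p$, the variable $\overline M$ is exponential while $M$ has an atom at 0. So $D(s)$ is not real-analytic in $\beta$.

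## 5. Proof of Theorem 3

By (4.1), $M$ is compound Poisson. Its Lévy density on $(0,\infty)$ is $q=\sum_nq_n/n$, where $q_n$ is the density of $S_n$. Fourier inversion gives $|q_n^{(j)}|\le\pi^{-1}\int_0^\infty\theta^je^{-n\theta^\alpha\cos\eta}\,d\theta$, and so

$$\sup_{x\in\mathbb R}|q^{(j)}(x)|\le C^{j+1}\,\Gamma\big((j+1)/\alpha\big),\qquad j\ge0.$$

Since $\alpha>1$, the function $q$ is entire. For $0<p<p'$, scaling gives

$$\mathbb E(S_n^+)^p=n^{p/\alpha}\,\mathbb E\big((\xi-\beta n^\nu)^+\big)^p\le\beta^{p-p'}n^{p-\nu p'}\,\mathbb E(\xi^+)^{p'}.$$

If $p\in\Omega$, we can choose $p'>p/\nu$ with $\mathbb E(\xi^+)^{p'}<\infty$, and then $\int_0^\infty x^pq(x)\,dx<\infty$. Therefore

$$K(w)=\frac1{\Gamma(w+1)}\bigg[\sum_{j=0}^\infty\frac{q^{(j)}(0)}{j!\,(w+j+1)}+\int_1^\infty x^wq(x)\,dx\bigg]$$

continues $K$ analytically to $\Omega$, and

$$K(-j)=(-1)^{j-1}q^{(j-1)}(0),\qquad j\ge1.\tag{5.1}$$

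*The singular term.* Let $0<\operatorname{Re}w<\alpha-1$. Zolotarev's moment formula ([17], Section 2.6) states that $\mathbb E(\xi^p;\xi>0)=\Gamma(p+1)m(p)$ for $-1<\operatorname{Re}p<\alpha$. We substitute $y=\beta t^\nu$, use the beta integral, and note that $h+w=\alpha h$. This gives

$$\begin{aligned}\int_0^\infty\frac{\mathbb E(S_t^+)^w}{\Gamma(w+1)}\frac{dt}t&=\frac{\beta^{-h}}\nu\,\mathbb E\int_0^{\xi^+}\frac{y^{h-1}(\xi-y)^w}{\Gamma(w+1)}\,dy\\&=\frac{\beta^{-h}}\nu\,\Gamma(h)\,m(\alpha h)=\frac{\sin\pi\alpha\rho h}{w\sin\pi h}\,\beta^{-h}.\end{aligned}\tag{5.2}$$

The same calculation with $\operatorname{Re}w$ in place of $w$ shows absolute convergence.

For $0<\operatorname{Re}w<1$, the function $g(z)=z^{-w-1}$ is admissible, and Laplace inversion gives $f(x)=(x^+)^w/\Gamma(w+1)$. Put

$$\Delta(w)=\frac1{2\pi i}\int_{(0)}L(\psi(z)+\beta z)\,z^{-w-1}\,dz.\tag{5.3}$$

By Lemma 5, $K(w)$ is the sum of (5.2) and $\Delta(w)$ when $0<\operatorname{Re}w<\alpha-1$.

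*The coefficients.* We first show that

$$\int_0^\infty L^{(r)}(u)\,u^{p-1}\,du=(-1)^r\,\Gamma(p)\,\zeta(1+p-r),\tag{5.4}$$

where $0<\operatorname{Re}p<r$ if $r\ge1$, and $-1<\operatorname{Re}p<0$ if $r=0$. For $r\ge1$ we have $(-1)^rL^{(r)}(u)=\mathrm{Li}_{1-r}(e^{-u})-(r-1)!\,u^{-r}$. Integrating $\mathrm{Li}_{1-r}(e^{-u})u^{p-1}$ term by term, we get for $\operatorname{Re}p>r$

$$\Gamma(p)\zeta(1+p-r)=\int_0^1(-1)^rL^{(r)}(u)u^{p-1}\,du+\frac{(r-1)!}{p-r}+\int_1^\infty\mathrm{Li}_{1-r}(e^{-u})u^{p-1}\,du.$$

This identity continues to $\operatorname{Re}p>0$. For $\operatorname{Re}p<r$ the middle term equals $-(r-1)!\int_1^\infty u^{p-r-1}\,du$, which gives (5.4). For $r=0$ the middle term is $p^{-2}$ and the identity continues to $\operatorname{Re}p>-1$. In that case we use $p^{-2}=\int_1^\infty u^{p-1}\ln u\,du$ for $\operatorname{Re}p<0$.

Now let $0<\operatorname{Re}w<1$ and $p=(r-w)/\alpha$, which lies in the range of (5.4). On the half-lines $z=\pm i\theta$, substitute $u=\theta^\alpha e^{\mp i\eta}$ and rotate the path to the positive axis. The rotation is allowed because, in $|\arg u|\le|\eta|$, the function $L^{(r)}$ is $\mathcal O(1)$ at 0 and $\mathcal O(|u|^{-r})$ at infinity. (For $r=0$ the bounds are $\mathcal O(|u|)$ and $\mathcal O(\ln|u|)$.) The two half-lines contribute $\pm\alpha^{-1}e^{\pm i\pi\alpha\rho p}$ times (5.4). Since $\Gamma(p)\sin(\pi\alpha\rho p)/(\pi\alpha)=m(w-r)$, we obtain

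$$\frac1{2\pi i\,r!}\int_{(0)}L^{(r)}(\psi(z))\,z^{r-w-1}\,dz=(-1)^rT_r(w),\qquad T_r(w):=\frac{\zeta(1-w/\alpha-r\nu)\,m(w-r)}{r!}.$$

Lemma 6 now yields

$$\Delta(w)=\sum_{r=0}^\infty T_r(w)(-\beta)^r,\qquad0<\beta<R,\quad0<\operatorname{Re}w<1.\tag{5.5}$$

*The radius of convergence.* Put $\sigma=w/\alpha+r\nu$ and $t_r=\cos(\pi\sigma/2)\sin\pi\rho(r-w)$. The functional equation of $\zeta$ and Stirling's formula give

$$T_r(w)=\frac{2t_r\,\zeta(\sigma)}{\pi\alpha(2\pi)^\sigma}\,\frac{\Gamma(\sigma)\Gamma(r-\sigma)}{r!}=A(w)\,t_r\,r^{-3/2}\beta_\alpha^{-r}\,(1+o(1))\tag{5.6}$$

as $r\to\infty$, locally uniformly in $w\in\mathbb C$, with $A$ continuous and nonzero. Hence the tail of the series converges uniformly for $|\beta|\le\beta_\alpha$ and $w$ in a compact set.

The sine in $t_r$ cannot vanish at two consecutive integers $r$, because $0<\rho<1$. The cosine vanishes at most once among four consecutive integers, because $2/\nu\ge4$. So $t_r$ is a trigonometric polynomial in $r$, with real frequencies, that is not identically zero on the integers. Its mean square is therefore positive, and the radius is exactly $\beta_\alpha$.

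*Continuation.* Since $\Delta(w)$ is real-analytic in $\beta>0$, (5.5) extends to $0<\beta<\beta_\alpha$, and by continuity to $\beta=\beta_\alpha$. This proves (2.8) for $0<\operatorname{Re}w<\alpha-1$. By (5.6) the right-hand side of (2.8) is meromorphic in $w$, so the identity holds throughout $\Omega$.

In $\Omega$, individual terms can have poles only at $w=-l(\alpha-1)$, and only the first term and the term $r=l$ are affected. Put $h=-l+\varepsilon$ and expand, using the Laurent series of $\zeta$ at 1. The poles cancel, and the sum of the two terms tends to

$$\begin{cases}-\dfrac\rho\nu\ln\beta,&l=0,\\[2mm]\dfrac{(-\beta)^l}{\pi(\alpha-1)l}\Big[\Big(\dfrac1l+\nu\displaystyle\sum_{j=1}^{l-1}\frac1j-\ln\beta\Big)\sin\pi\alpha\rho l-\pi\rho\cos\pi\alpha\rho l\Big],&l\ge1.\end{cases}\tag{5.7}$$

This completes the proof. ∎

## 6. Proof of Corollary 4

We have $\mathbb P(M=0)=e^{-K(0)}$. By (2.8) and (5.7), this is the factor in front of the last sum in (2.9). Since $M$ is compound Poisson,

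$$\mathbb P(M\le x)=e^{-K(0)}\Big(1+\sum_{l=1}^\infty\frac1{l!}\int_0^xq^{*l}(y)\,dy\Big),$$

with convolutions taken on $[0,\infty)$. By (5.1), $q(y)=\sum_{j\ge1}a_jy^{j-1}/(j-1)!$ with $a_j=(-1)^{j-1}K(-j)$. The functions $y^{j-1}/(j-1)!$ convolve in the same way as the monomials $t^j$ multiply. Hence the expression in parentheses equals $\sum_ne_nx^n/n!$, where $\sum_ne_nt^n=\exp(\sum_ja_jt^j)$ as formal series. The rearrangement is justified because the sum of the absolute values is at most $\exp(\sum_j|a_j|x^j/j!)$, which is finite as $q$ is entire. Differentiating the formal identity gives the recursion for $e_n$, and (i) follows.

For (ii), take $\beta<\min(R,\beta_\alpha)$. Since $\psi(z)=\mathcal O(|z|^\alpha)$, we may use (4.6) with $k=1$ and $\tilde\psi=0$. That identity also holds for $g(z)=z^{-w-1}$ with $0<\operatorname{Re}w<1$, because $L(\beta z)g(z)=\mathcal O(|z|^{-\operatorname{Re}w})$ at the origin. Its right-hand side continues $\Delta$ analytically to $0<\operatorname{Re}w<\alpha$. At $w=1$ it coincides with the limit as $s\downarrow0$ for $g(z)=(s+z)^{-2}$. Thus $\Delta(1)=\mathbb E(M-\overline M)$. The series in (5.5) is analytic in the same strip, so (2.10) holds for small $\beta$. Real-analyticity in $\beta$ and (5.6) extend it to $0<\beta\le\beta_\alpha$.

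For (iii), (4.1) gives $\kappa_k(M)=k!\,K(k)$. When $\rho=1/\alpha$, the first term in (2.8) is $\beta^{-h}/w$, and the reflection formula gives $m(p)=1/(\alpha\Gamma(1+p/\alpha))$. This proves (2.11). ∎

## 7. Conclusions and outlook

The form of the Gaussian expansions in [12, 13] depends neither on normality nor on exponential moments. For infinitely divisible steps satisfying (1.2), each finite cumulant of $M$ is that of the continuous supremum plus a convergent Taylor series. The zeta function enters through self-similarity, which turns the coefficient integrals into the Mellin transform (5.4).

Two questions remain open. Outside the stable family we have not found the exact radius of convergence. The number $R$ is only a lower bound: for standard normal steps it equals $\sqrt{2\pi}$, while the true radius is $2\sqrt\pi$. Also, our theorems do not cover steps that have two heavy tails and are not infinitely divisible. For such steps one would first need a substitute for $\overline M$.

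## References

[1] Asmussen, S. (2003). *Applied Probability and Queues*, 2nd ed. Springer, New York.

[2] Baxter, G. and Donsker, M. D. (1957). On the distribution of the supremum functional for processes with stationary independent increments. *Trans. Amer. Math. Soc.* **85** 73–87.

[3] Bisewski, K. and Ivanovs, J. (2019). Zooming-in on a Lévy process: Failure to observe threshold exceedance over a dense grid. arXiv:1904.06162. (The constant term of (1.3) appears there as a limiting mean discretization error on a finite horizon; for symmetric steps see also [7].)

[4] Blanchet, J. and Glynn, P. (2006). Complete corrected diffusion approximations for the maximum of a random walk. *Ann. Appl. Probab.* **16** 951–983.

[5] Boon, M. A. A., Janssen, A. J. E. M. and van Leeuwaarden, J. S. H. (2022). Heavy-traffic single-server queues and the transform method. arXiv:2206.09844.

[6] Chang, J. T. and Peres, Y. (1997). Ladder heights, Gaussian random walks and the Riemann zeta function. *Ann. Probab.* **25** 787–802.

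[7] Comtet, A. and Majumdar, S. N. (2005). Precise asymptotics for a random walker's maximum. *J. Stat. Mech.* P06013.

[8] Erdélyi, A., Magnus, W., Oberhettinger, F. and Tricomi, F. G. (1953). *Higher Transcendental Functions* **I**. McGraw-Hill, New York.

[9] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

[10] Godrèche, C. and Luck, J.-M. (2025). On the first positive position of a random walker. arXiv:2501.17268.

[11] Hurvich, C. and Reed, J. (2016). Series expansions for the all-time maximum of α-stable random walks. *Adv. in Appl. Probab.* **48** 744–767.

[12] Janssen, A. J. E. M. and van Leeuwaarden, J. S. H. (2007). On Lerch's transcendent and the Gaussian random walk. *Ann. Appl. Probab.* **17** 421–439.

[13] Janssen, A. J. E. M. and van Leeuwaarden, J. S. H. (2007). Cumulants of the maximum of the Gaussian random walk. *Stochastic Process. Appl.* **117** 1928–1959.

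[14] Kingman, J. F. C. (1965). The heavy traffic approximation in the theory of queues. In *Proc. Symp. on Congestion Theory* 137–169.

[15] Mendonça, J. R. G. (2026). Skewness tunes the small-drift record rate of random walks and Lévy flights. arXiv:2606.23553.

[16] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.

[17] Zolotarev, V. M. (1986). *One-Dimensional Stable Distributions*. Amer. Math. Soc., Providence, RI.
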